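\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Zp}{\overline{\Z}[1/p]}

\title{Gamma Factors of Finite Reductive Groups Are Epsilon Factors}
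\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a gamma factor of generic representations of a finite reductive group is a product of Gauss sums as soon as it is an exponential sum and has absolute value one for almost all representations. Outside finitely many hyperplanes of parameters, it equals Deligne's epsilon factor for a representation of the dual group, up to a constant and a value of the central character. This applies to Rankin-Selberg constructions that satisfy the dimension equation and unfold to the Whittaker model. We also show that such a factor is determined, sign included, by its values on the principal series. As an application we compute the Langlands-Shahidi gamma factors of split groups with connected center.
\end{abstract}

\maketitle

\section{Introduction}

Kondo \cite{Kondo} showed in 1963 that the non-abelian Gauss sums of $\GL_n$ over a finite field are products of ordinary Gauss sums. Macdonald \cite{Macdonald} recognized these products as the $\epsilon_0$-factors of Deligne \cite{Deligne73}. Ye and Zelingher \cite{YZ} then attached a factor $\epsilon_0(\pi,r,\psi)$ to every operation $r$ on parameters, and compared these factors with the gamma factors defined by zeta sums. They proved agreement for the tensor product and conjectured it for the exterior square. Jo \cite{Jo} proved their conjecture and treated the Asai and Bump-Friedberg factors. Formulas of the same shape are now known for the Shahidi and Ginzburg-Kaplan factors of general linear groups \cite{SZ,Zelingher,CZ} and for doubling factors \cite{GZ}. Each of these results has its own proof, and several proofs pass through local and global fields. For the Rankin-Selberg factors of classical groups \cite{LZ,HL} we know of no general formula in the literature. The purpose of this paper is to prove one theorem which explains why the answer always has this shape.

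Let $G$ be a connected reductive group over a finite field $k$, and let $k_d$ be the extension of degree $d$. Let $B_\pi$ be the Bessel function of an irreducible generic representation $\pi$ of $G(k_d)$. Gamma factors have two features in common. First, they are exponential sums
\begin{equation}\label{eqn:exponential_sum}
\gamma(\pi)=a^d\sum_{x\in X(k_d)}\psi_d(f(x))\,B_\pi(g(x)),
\end{equation}
where $X$ is a variety over $k$, $f:X\to\mathbb{A}^1$ and $g:X\to G$ are morphisms, and $a$ is a constant. Second, $|\gamma(\pi)|=1$ for a proportion of the $\pi$ that tends to $1$ with $d$. Our main result, Theorem \ref{thm:main}, is that these two properties alone imply
$$\gamma(\pi)=\pm\, c^d\,\omega_\pi(z)\,\epsilon_0(\pi,r,\psi)$$
for all $d$ and all $\pi$ whose parameter avoids finitely many hyperplanes. Here $r$ is a representation of the dual group, possibly twisted by tame characters, $z$ is a central element, $\omega_\pi$ is the central character, and $c$ is a constant. There is no condition on $G$, on $X$ or on the characteristic. Braverman and Kazhdan \cite{BK00,BK03} start from a representation of the dual group and construct a kernel that acts by products of Gauss sums. Our theorem is a converse to their construction.

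The proof occupies Sections \ref{sec:tori} and \ref{sec:epsilon}. Deligne-Lusztig theory turns $\gamma$ into the Mellin transform of a complex on a maximal torus, equivariant under the Weyl group. We show that the condition $|\gamma|=1$ makes this complex invertible for convolution. Invertible objects were classified by Katz \cite{Katz90} in dimension one and by Gabber and Loeser \cite{GL} in general, and this classification is the main external input. Our averaging argument adapts the equidistribution method of \cite{Katz12,FFK}, and the equivariant hypergeometric complexes are those of \cite{BK03}. The Gabber-Loeser theorem was applied to relations among Gauss sums by Rojas-Le\'on \cite{RL}. Twisted forms of identities between Gauss sums appear in \cite{KP}.

Section \ref{sec:principal} explains how to find $r$. Computations are usually accessible only for the principal series, as in \cite{CGZ}. Theorem \ref{thm:transfer} shows that a formula $\gamma=\epsilon_0$ for the principal series extends, with no change of sign, to the cuspidal and all other generic representations outside an explicit set.

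In Section \ref{sec:RS} we verify the hypotheses for a general class of Rankin-Selberg constructions. The functional equation follows from a dimension count, so no analysis of orbits is needed. We work out the case of $\SO_{2l+1}\times\GL_n$. For this family we prove that the gamma factor is an epsilon factor, but we do not determine $r$. In Section \ref{sec:LS} we determine the Langlands-Shahidi factors exactly, exceptional groups included. All results concern finite fields, and we make no claim about representations of positive depth.

\section{Gauss sums on tori}\label{sec:tori}

Let $k$ have $q$ elements and characteristic $p$. Fix a non-trivial additive character $\psi$ of $k$ and put $\psi_d=\psi\circ\Tr_{k_d/k}$. Let $\Gamma$ be the direct limit, under the norm maps, of the character groups of the $k_d^\times$. For a character $\eta$ of $k_d^\times$, put
$$\tau(\eta,\psi_d)=-\sum_{x\in k_d^\times}\eta(x^{-1})\psi_d(x).$$
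The Hasse-Davenport relation is $\tau(\eta,\psi_{dn})=\tau(\eta,\psi_d)^n$. For a finite multiset $A\subset\Gamma$ stable under $\eta\mapsto\eta^{q^d}$, put
\begin{equation}\label{eqn:epsilon}
\epsilon_0(A,\psi_d)=(-1)^{|A|}q^{-d|A|/2}\prod_{f}\tau(f,\psi_{d|f|}).
\end{equation}
The product is over the orbits $f$ in $A$, counted with multiplicity, and $\tau(f,\cdot)$ is the Gauss sum of any member of $f$. This is Deligne's factor of a tame representation with inertial type $A$, normalized as in \cite[Theorem 2.4]{YZ}. It is a unit of $\Zp$, where $\overline\Z$ denotes the algebraic integers.

We fix a prime $\ell\ne p$ and identify $\overline{\mathbb{Q}}_\ell$ with $\C$. All complexes of Weil sheaves are bounded, constructible and mixed, with real weights in the sense of \cite{Deligne80}.

\subsection{Parameters and exponents}

Let $T$ be a torus over $k$ with Frobenius $F$. Let $W$ be a finite group of automorphisms of $T_{\kb}$ normalized by $F$, and put $\Omega=W\rtimes\langle F\rangle$. An element $\sigma=wF^d$ has \emph{degree} $d$. It acts on $X_*(T)$ as $q^d\bar\sigma$, with $\bar\sigma$ of finite order. If $d\ge1$, it is the Frobenius of a form of $T$ over $k_d$.

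Let $\Theta=X^*(T)\otimes\Gamma$ be the group of Kummer sheaves $\cL_\theta$ of finite order on $T_{\kb}$. We write $\theta_\lambda\in\Gamma$ for the pull-back of $\theta$ along a cocharacter $\lambda$. Trace functions identify $\Theta^\sigma$ with the character group of the finite group $T^\sigma$. A \emph{parameter} is a pair $(\sigma,\theta)$ with $\deg\sigma\ge1$ and $\theta\in\Theta^\sigma$. A statement holds for \emph{almost all} parameters if it has $o(q^{d\dim T})$ exceptions of degree $d$. Note that $|T^\sigma|\sim q^{d\dim T}$.

An \emph{exponent} is a pair $(\lambda,\chi)\in X_*(T)\times\Gamma$. If $\lambda\neq0$, it defines the \emph{hyperplane} $\{\theta:\chi\theta_\lambda=1\}$. We write $f_1\approx f_2$ if two functions of the parameter agree whenever $\theta$ avoids a fixed finite union of hyperplanes.

A hyperplane contains $O(q^{d(\dim T-1)})$ elements of $\Theta^\sigma$, uniformly in $\sigma$. Indeed, it is a finite union of cosets of $\lambda^\perp\otimes\Gamma$. The map $\sigma-1:\lambda^\perp\to X^*(T)$ is injective and has entries $O(q^d)$, and the order of its kernel on $\lambda^\perp\otimes\Gamma$ is bounded by any non-zero maximal minor.

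The group $\Omega$ acts on exponents by $\sigma(\lambda,\chi)=(\bar\sigma\lambda,\chi^{q^{-d}})$. Let $R=\{(\lambda_i,\chi_i)\}$ be a finite $\Omega$-stable multiset of exponents. For every parameter, the multiset $\{\chi_i\theta_{\lambda_i}\}$ is stable under $q^d$, and we put
$$\epsilon_0(\sigma,\theta,R)=\epsilon_0(\{\chi_i\theta_{\lambda_i}\},\psi_d).$$
Regard $R$ as a disjoint union of $\Omega$-orbits, and let $\Omega$ act on $\Gm^R$ by $(\sigma x)_{\sigma i}=x_i^{q^d}$. The map $m_R(x)=\prod\lambda_i(x_i)^{-1}$ is equivariant, and the $\chi_i$ define a character $\chi_R$ of $(\Gm^R)^\sigma$. The sum below factors into one Gauss sum for each $\sigma$-orbit in $R$, so the Hasse-Davenport relation gives
\begin{equation}\label{eqn:torus_sum}
\epsilon_0(\sigma,\theta,R)=\mathrm{sgn}(\sigma|R)\,q^{-d|R|/2}\sum_{x\in(\Gm^R)^\sigma}\psi_d\Big(\sum_i x_i\Big)\chi_R(x)^{-1}\theta(m_R(x)).
\end{equation}

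\begin{lemma}\label{lem:self_dual}
Let $\Lambda=\Lambda^+\sqcup-\Lambda^+$ be a finite $\Omega$-stable set of cocharacters, viewed as exponents with $\chi=1$. Put $t_\Lambda=\prod_{\lambda\in\Lambda^+}\lambda(-1)$, and let $\nu_\Lambda(\sigma)$ be $-1$ raised to the number of $\lambda\in\Lambda^+$ with $\bar\sigma\lambda\notin\Lambda^+$. Then
$$\epsilon_0(\sigma,\theta,\Lambda)\approx\nu_\Lambda(\sigma)\theta(t_\Lambda).$$
\end{lemma}

\begin{proof}
Assume that $\theta_\lambda\ne1$ for all $\lambda\in\Lambda$. Let $O$ be the $\sigma$-orbit of $\lambda$, and put $\eta=\theta_\lambda$. If $O\neq-O$, the two orbits $O$ and $-O$ together contribute $\eta(-1)=\theta(\prod_{\mu\in O}\mu(-1))$.

Suppose that $O=-O$ has $2n$ elements. Then $\eta$ is a non-trivial character of $k_{2dn}^\times/k_{dn}^\times$. Summing first over $k_{dn}^\times$ gives $\tau(\eta,\psi_{2dn})=-q^{dn}\eta(y)^{-1}$, where $y\ne0$ has trace zero to $k_{dn}$. Since $y^{q^{dn}}=-y$,
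$$\eta(y)=\theta\Big(\prod_{j<2n}\sigma^j(\lambda(y))\Big)=\theta\Big(\prod_{\mu\in O/\pm}\mu(-1)\Big).$$
Thus the total is $\theta(t_\Lambda)$ times one sign for each orbit with $O=-O$. These are exactly the orbits for which an odd number of elements of $\Lambda^+\cap(O\cup-O)$ leave $\Lambda^+$.
\end{proof}

\subsection{Mellin transforms}

An \emph{equivariant complex} is a complex $\cN$ on $T_{\kb}$ with isomorphisms $\omega^*\cN\cong\cN$, for $\omega\in\Omega$, that satisfy the cocycle condition. Its Mellin transform is
\begin{equation}\label{eqn:mellin}
\widehat\cN(\sigma,\theta)=\sum_{t\in T^\sigma}\Tr(\sigma,\cN_t)\theta(t)=\sum_i(-1)^i\Tr\big(\sigma,H^i_c(T_{\kb},\cN\otimes\cL_\theta)\big).
\end{equation}
We can twist $\cN$ by any character of $\Omega$. A perverse sheaf is \emph{negligible} if its Euler characteristic is zero. Let $\delta_t$ be the punctual sheaf at $t$, and put $h(\lambda,\chi)=(-\lambda)_!(\cL_\psi\otimes\cL_\chi^{-1})[1]$.

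\begin{theorem}[Gabber-Loeser]\label{thm:GL}
\leavevmode
\begin{enumerate}[(1)]
\item Let $M$ be a perverse Weil sheaf on $T$. For $\theta$ outside finitely many hyperplanes, the groups $H_c^i(T_{\kb},M\otimes\cL_\theta)$ and $H^i(T_{\kb},M\otimes\cL_\theta)$ are canonically isomorphic. They vanish for $i\ne0$, and for $i=0$ their dimension is the Euler characteristic of $M$.
\item Perverse sheaves on $T_{\kb}$ modulo negligible ones form a Tannakian category under convolution. It is equivalent to the category of perverse sheaves with no negligible subobject or quotient. The unit is $\delta_1$, the dimension is the Euler characteristic, and the dual $M^\vee$ is the pull-back of the Verdier dual under inversion.
\item Choose one cocharacter from each pair $\pm\lambda$ of primitive cocharacters. The group of objects of dimension one is the product of $\{\delta_t\}\cong T(\kb)$ and the free abelian group on the $h(\lambda,\chi)$. Here $\lambda$ runs over the chosen cocharacters and $\chi$ over all Kummer sheaves on $\Gm$, not necessarily of finite order. Moreover $h(\lambda,\chi)*h(-\lambda,\chi^{-1})=\delta_{\lambda(-1)}$.
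\end{enumerate}
\end{theorem}

For (1) see \cite[Chapter 2]{FFK}, which completes \cite{GL}. For (2) see \cite[Section 3.7]{GL}. For (3) see \cite[Section 8]{GL}, in particular Th\'eor\`eme 8.6.1.

Let $K$ be the free abelian group on the simple equivariant perverse sheaves that are not negligible. Each of them is pure and geometrically semisimple, so $K$ is graded by weight. An equivariant complex has a class in $K$: take the alternating sum of its perverse cohomology and discard the negligible constituents. We extend $x\mapsto\widehat x$ linearly to $K$. By (1), the Mellin transform of a complex agrees with that of its class in the sense of $\approx$.

\begin{lemma}\label{lem:ring}
Convolution makes $K$ a graded ring, and $\widehat{xy}\approx\widehat x\,\widehat y$. There is an additive involution $x\mapsto x^*$ that preserves weights and satisfies $\widehat{x^*}\approx\overline{\widehat x}$. If $M$ and $M'$ are simple of weight $a$, the coefficient of $\delta_1\otimes q^{a\deg}$ in $MM'^*$ is $1$ when $M\cong M'$ and is $0$ otherwise.
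\end{lemma}

\begin{proof}
The equivariant objects of the category in Theorem \ref{thm:GL}(2) form a Tannakian category. Its mixed objects have Grothendieck ring $K$, and the K\"unneth formula gives $\widehat{xy}\approx\widehat x\,\widehat y$.

Let $M$ be simple of weight $a$. For $\theta$ as in (1), the space $H^0_c(M\otimes\cL_\theta)=H^0(M\otimes\cL_\theta)$ is non-zero and pure of weight $a$, by \cite{Deligne80}. Thus the weight of a simple object can be read from this space, and the K\"unneth formula shows that weights add.

Put $M^*=M^\vee\otimes q^{a\deg}$. By Poincar\'e duality, passing from $M$ to $M^*$ replaces each eigenvalue $\alpha$ of $\sigma$ by $q^{da}/\alpha=\bar\alpha$. Finally, in a Tannakian category of characteristic zero, the tensor product of two simple objects is semisimple. The multiplicity of the unit in $M*M'^\vee$ is therefore $\dim\mathrm{Hom}(M',M)$.
\end{proof}

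\begin{lemma}\label{lem:injective}
If $x\in K$ and $\widehat x$ vanishes at almost all parameters, then $x=0$.
\end{lemma}

\begin{proof}
Suppose that $x\ne0$. After a twist, its largest weight is $0$. Choose a simple $M$ of weight $0$ whose coefficient in $x$ is $n\neq0$, and write $y=xM^*=\sum n_LL$. All the $L$ have weight at most $0$, the coefficient of the unit is $n$, and $\widehat y$ vanishes at almost all parameters.

The sheaf $\mathcal H^{-j}(L)$ has weights at most $-j$ and support of dimension at most $j$. Hence $\sum_{t\in T^\sigma}|\Tr(\sigma,L_t)|^2=O(1)$, uniformly in $\sigma$. By Plancherel's formula, the mean of $|\widehat y|^2$ over $\Theta^\sigma$ is bounded. As $\widehat y$ is supported on a set of density $o(1)$, the Cauchy-Schwarz inequality gives
$$\sum_Ln_L\Tr(\sigma,L_1)=\frac1{|T^\sigma|}\sum_{\theta\in\Theta^\sigma}\widehat y(\sigma,\theta)=o(1)\qquad(d\to\infty).$$

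If $L$ has negative weight, its term is $o(1)$. The same holds if its support has positive dimension, because then $\mathcal H^0(L)=0$. The remaining $L$ with $L_1\ne0$ are of the form $\delta_1\otimes V$, where $V$ is an irreducible representation of $\Omega$ of weight $0$. The mean of $\Tr(wF^d,V)$ over $w\in W$ is zero unless $V$ is a character $c^{\deg}$ with $|c|=1$. The Ces\`aro mean of $c^d$ is zero unless $c=1$. Averaging over $w$ and $d$ therefore gives $n=0$, a contradiction.
\end{proof}

By \eqref{eqn:torus_sum}, the function $\epsilon_0(\cdot,\cdot,R)$ is the Mellin transform of a twist of the direct image under $m_R$ of a rank one sheaf. Geometrically, this complex is the convolution of the $h(\lambda_i,\chi_i)[-1]$. Its class in $K$ is thus $(-1)^{|R|}P_R$, where $P_R$ has dimension one.

\begin{theorem}\label{thm:torus}
Let $x\in K$ satisfy $|\widehat x|=1$ at almost all parameters. Then $x=\pm M$, where $M$ is simple of dimension one. There are a character $\nu$ of $\Omega$, a point $t\in T(\kb)^\Omega$ and a finite $\Omega$-stable multiset $R$ of exponents such that
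$$\widehat x(\sigma,\theta)\approx\pm\,\nu(\sigma)\,\theta(t)\,\epsilon_0(\sigma,\theta,R).$$
\end{theorem}

\begin{proof}
Lemma \ref{lem:injective} gives $xx^*=1$. Let $a$ be the largest or the smallest weight in $x$, and let $x_a=\sum n_iM_i$ be the component of that weight. The component of $xx^*$ of weight $2a$ is $x_ax_a^*$. By Lemma \ref{lem:ring}, it contains $\delta_1\otimes q^{a\deg}$ with coefficient $\sum n_i^2>0$. Hence $a=0$, $x=x_0$ and $\sum n_i^2=1$. So $x=\pm M$ with $M*M^\vee=\delta_1$, and $M$ has dimension one.

By Theorem \ref{thm:GL}(3), the underlying geometric object of $M$ has a unique expression
$$\delta_t*\prod h(\lambda,\chi)^{n(\lambda,\chi)}$$
in which $\lambda$ runs over all primitive cocharacters, $n(\lambda,\chi)\ge0$, and $n(\lambda,\chi)\,n(-\lambda,\chi^{-1})=0$. The group $\Omega$ fixes this object and preserves the form of the expression. It therefore fixes $t$ and the function $n$. Each $\chi$ that occurs has a finite orbit under $\chi\mapsto\chi^q$, so it has finite order. Let $R$ be the multiset with multiplicities $n(\lambda,\chi)$. Then $M*(\delta_t*P_R)^\vee$ is an equivariant object whose underlying sheaf is $\delta_1$. It is thus $\delta_1\otimes\nu$ for a character $\nu$ of $\Omega$.
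\end{proof}

\section{Deligne-Lusztig parameters and epsilon factors}\label{sec:epsilon}

Let $G$ be a connected reductive group over $k$. Fix a rational Borel subgroup $TU$, and let $W$ be the Weyl group. A rational pinning gives a homomorphism $\phi:U\to\Ga$, the sum of the simple root coordinates. A representation $\pi$ of $G(k_d)$ is called \emph{generic} if it is irreducible and contains a unit vector $v_\pi$ on which $U(k_d)$ acts by $\psi_d\circ\phi$. This vector is unique up to a scalar. The Bessel function is
$$B_\pi(g)=\langle\pi(g)v_\pi,v_\pi\rangle=\frac1{|U(k_d)|}\sum_{u\in U(k_d)}\psi_d(\phi(u))^{-1}\Tr\,\pi(gu).$$

A parameter $(\sigma,\theta)$ with $\sigma=wF^d$ defines a Deligne-Lusztig character $R_\sigma^\theta$ of $G(k_d)$. It has exactly one generic constituent $\pi(\sigma,\theta)$, whose multiplicity is $\det w$; see \cite{Curtis} and \cite[Chapter 14]{DM}. Every generic $\pi$ arises in this way, and $\pi$ determines $\theta$ up to $W$ \cite{DL}. In particular, $\pi$ has at most $|W|^2$ parameters. For $\sigma=F^d$ we obtain the generic constituents of the principal series. We say that a statement holds for \emph{almost all} $\pi$ if it fails for $o(q^{d\dim T})$ generic representations of $G(k_d)$. It then holds at almost all parameters.

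Let $\widehat G$ be the dual group. Consider a finite direct sum $r=\bigoplus r_j\boxtimes\chi_j$, where the $r_j$ are algebraic representations of $\widehat G$ and $\chi_j\in\Gamma$. Its exponents are the pairs $(\lambda,\chi_j)$, with $\lambda$ a weight of $r_j$. We call $r$ a \emph{tame representation of the dual group} if the multiset $R(r)$ of its exponents is $F$-stable.

\begin{definition}
For $\pi=\pi(\sigma,\theta)$, put $\epsilon_0(\pi,r,\psi)=\epsilon_0(\sigma,\theta,R(r))$.
\end{definition}

This depends only on $\pi$. For $G=\GL_n$ and trivial $\chi_j$, it is the factor of \cite[Definition 3.2]{YZ}.

\begin{definition}
A function $\gamma$ on the generic representations of the groups $G(k_d)$, $d\geq1$, is \emph{geometric} if
$$\gamma(\pi)=\sum_{g\in G(k_d)}\Phi_d(g)B_\pi(g),$$
where the $\Phi_d$ are the trace functions of one complex of Weil sheaves on $G$. It is \emph{integral} if, in addition, the $\Phi_d$ can be taken to have values in $\Zp$.
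\end{definition}

The sum \eqref{eqn:exponential_sum} is geometric, the complex being a twist of $g_!f^*\cL_\psi$. It is integral if $a\in\Zp$. Multiplicative characters may also be inserted in the sum. If $\Phi_d$ is a class function, then $\gamma(\pi)$ is the scalar by which $\Phi_d$ acts on $\pi$, so non-abelian Gauss and Jacobi sums are included. We write $\gamma(\sigma,\theta)$ for $\gamma(\pi(\sigma,\theta))$.

\begin{proposition}\label{prop:descent}
If $\gamma$ is geometric, then $\gamma=\widehat\cN$ at every parameter, for some equivariant complex $\cN$ on $T$. If $\gamma$ is integral, then the traces $\Tr(\sigma,\cN_t)$ lie in $\Zp$.
\end{proposition}

\begin{proof}
Put $\Phi'_d(g)=|U(k_d)|^{-1}\sum_u\Phi_d(gu^{-1})\psi_d(\phi(u))^{-1}$. These are the trace functions of a complex $\mathcal K$ on $G$. The sum $\sum_g\Phi_d'(g)\Tr\,\rho(g)$ equals $\gamma(\rho)$ if $\rho$ is generic, and it vanishes for all other irreducible $\rho$. Hence
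\begin{equation}\label{eqn:curtis}
\gamma(\sigma,\theta)=\det(w)\sum_{g\in G(k_d)}\Phi'_d(g)R_\sigma^\theta(g).
\end{equation}

Let $\widetilde G$ be the variety of pairs consisting of a Borel subgroup and one of its elements. Let $\cS$ be the direct image of the constant sheaf under the natural map $\widetilde G\to G\times T$. This map is proper, small, and birational onto its image. The image is stable under the action of $W$ on $T$. So $\cS[\dim G]$ is the intersection complex of the image, and it is canonically $\Omega$-equivariant, with $W$ acting trivially on $G$. The comparison of Deligne-Lusztig characters with induced character sheaves states that
$$R_\sigma^\theta(g)=\sum_{t\in T^\sigma}\Tr(\sigma,\cS_{(g,t)})\theta(t).$$
This is due to Lusztig \cite{Lusztig} for large $q$ and to Shoji \cite{Shoji} for all $q$. Let $\cN$ be the twist of $\mathrm{pr}_{T!}(\mathrm{pr}_G^*\mathcal K\otimes\cS)$ by the character $wF^d\mapsto\det w$. The trace formula on $G$ and \eqref{eqn:curtis} give $\gamma=\widehat\cN$.

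A power of $\sigma$ is a power of $F$, and Frobenius acts on the cohomology of the fibers of $\widetilde G\to G\times T$ with algebraic integer eigenvalues. This proves the last assertion.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\gamma$ be geometric, and suppose that $|\gamma(\pi)|=1$ for almost all $\pi$. Then there are a tame representation $r$ of the dual group, a central element $z\in G(k)$, a constant $c\in\C^\times$, a sign, and finitely many hyperplanes with the following property. For every $d\geq1$ and every generic representation $\pi$ of $G(k_d)$ whose parameter avoids these hyperplanes,
$$\gamma(\pi)=\pm\,c^d\,\omega_\pi(z)\,\epsilon_0(\pi,r,\psi).$$
\end{theorem}

\begin{proof}
Proposition \ref{prop:descent} and Theorem \ref{thm:torus} give $\gamma\approx\pm\nu(\sigma)\theta(t)\epsilon_0(\sigma,\theta,R)$. We first absorb $t$ and $\nu$ into $R$.

Let $\Lambda$ be an $\Omega$-stable set of cocharacters which contains, for each root $\alpha$, at most one positive multiple $a_\alpha\alpha^\vee$ of $\alpha^\vee$, and nothing else. Put $a_\alpha=0$ if there is no such multiple. Let $\Lambda^+$ correspond to the positive roots, so that $\nu_\Lambda(F)=1$. For a simple root $\beta$, the reflection $s_\beta$ permutes the elements of $\Lambda^+$ other than $a_\beta\beta^\vee$. It follows that
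\begin{equation}\label{eqn:simple_root}
\nu_\Lambda(s_\beta)=-1\iff a_\beta\ne0,\qquad\qquad\beta(t_\Lambda)=(-1)^{2a_\beta}.
\end{equation}

Since $t$ is fixed by $W$, we have $\alpha^\vee(\alpha(t))=1$ for every root $\alpha$. If $\alpha(t)\ne1$, this forces $\alpha(t)=-1$ and $\alpha^\vee\in2X_*(T)$. Let $\Lambda_1=\{\alpha^\vee/2:\alpha(t)\ne1\}$. By \eqref{eqn:simple_root}, the element $tt_{\Lambda_1}$ is central. By Lemma \ref{lem:self_dual}, we may add $\Lambda_1$ to $R$, at the cost of replacing $t$ by $tt_{\Lambda_1}$ and $\nu$ by $\nu\nu_{\Lambda_1}$.

Now let $\Lambda_2=\{\alpha^\vee:\nu(s_\alpha)=-1\}$, for the new character $\nu$. By \eqref{eqn:simple_root}, the element $t_{\Lambda_2}$ is central and $\nu=\nu_{\Lambda_2}$ on $W$. After adding $\Lambda_2$ to $R$, we therefore have $\nu(\sigma)=c^d$, and $t$ is a rational central element. For such an element, $\theta(t)=\omega_\pi(t)$.

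For each $\chi$, the multiplicity of $(\lambda,\chi)$ in $R$ is a $W$-invariant function of $\lambda$. So $R=R(r_+)-R(r_-)$ for unique $r_+$ and $r_-$ without a common constituent. By uniqueness, both are $F$-stable. The product $\tau(\eta,\psi_d)\tau(\eta^{-1},\psi_d)$ equals $q^d\eta(-1)$ for $\eta\ne1$ and equals $1$ for $\eta=1$. Hence
$$\epsilon_0(\pi,r_-,\psi)\,\epsilon_0(\pi,r_-^\vee,\psi)\approx c_1^d\,\omega_\pi(z_1).$$
Here $c_1$ is a constant and $z_1$ is the value at $-1$ of the sum of the weights of $r_-$, which is a rational central cocharacter. The theorem follows with $r=r_+\oplus r_-^\vee$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}[(1)]
\item Away from the hyperplanes, $\gamma$ is automatically multiplicative. If $\pi$ occurs in the representation parabolically induced from a generic representation $\rho$ of a Levi subgroup $M$, then $\epsilon_0(\pi,r,\psi)=\epsilon_0(\rho,r|_{\widehat M},\psi)$. Likewise, $\gamma$ satisfies the Hasse-Davenport relation under base change, up to a fixed sign.
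\item The hyperplanes cannot be omitted. For $G=\GL_1$, one can add $\sum_x\eta(x)$ to $\gamma(\eta)$ without affecting the hypotheses.
\end{enumerate}
\end{remark}

\section{Comparison with the principal series}\label{sec:principal}

By Lemma \ref{lem:self_dual}, the values on the principal series in general position cannot detect a character of $W$. The next theorem removes this ambiguity by congruences, and then removes the unspecified hyperplanes.

\begin{theorem}\label{thm:transfer}
Let $\gamma$ be integral, with $|\gamma(\pi)|=1$ for almost all $\pi$. Let $r$ be a tame representation of the dual group. Suppose that $\gamma(\pi)=\epsilon_0(\pi,r,\psi)$ for every generic constituent $\pi$ of a principal series of $G(k_d)$, for every $d$.
\begin{enumerate}[(1)]
\item The same equality holds for all generic $\pi$ whose parameter avoids finitely many hyperplanes.
\item Let $\cD\subset\Theta$ be a finite union of hyperplanes containing those defined by the exponents of $r$. If $|\gamma(\sigma,\theta)|=1$ at every parameter with $\theta\notin\cD$, then the equality holds at every such parameter.
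\end{enumerate}
\end{theorem}

\begin{proof}
Write $\epsilon(\sigma,\theta)=\epsilon_0(\sigma,\theta,R(r))$. Let $\theta'\in\Theta^\sigma$ have prime order $\ell'$. Proposition \ref{prop:descent} and \eqref{eqn:torus_sum} give
\begin{equation}\label{eqn:congruence}
\gamma(\sigma,\theta\theta')\equiv\gamma(\sigma,\theta),\qquad\epsilon(\sigma,\theta\theta')\equiv\epsilon(\sigma,\theta)
\end{equation}
modulo every maximal ideal of $\Zp$ above $\ell'$. If $\ell'$ is prime to the orders of $\theta$ and $\chi$, we also have
\begin{equation}\label{eqn:separation}
\chi\cdot(\theta\theta')_\lambda=1\iff\chi\theta_\lambda=1\text{ and }\theta'_\lambda=1.
\end{equation}

(1) By Theorem \ref{thm:torus}, the class of $\gamma$ in $K$ is $\pm M$ with $M$ of dimension one. Lemma \ref{lem:injective}, applied with trivial $W$, shows that the classes of $\gamma$ and $\epsilon$ agree after restriction to $\langle F\rangle$. So they differ by a character $\nu$ of $\Omega$ that is trivial on $F$. Thus $\gamma=\nu(\sigma)\epsilon$ outside the hyperplanes of a finite set $E$ of exponents. We show that $\nu(s_\alpha)=1$ for every simple root $\alpha$.

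Choose $\theta$ with $\theta_{\alpha^\vee}=1$ that avoids the hyperplanes $(\lambda,\chi)\in E$ with $\langle\alpha,\lambda\rangle=0$. This is possible because these $\lambda$ are not proportional to $\alpha^\vee$. Choose $d$ such that $G$ splits over $k_d$, $F^d$ fixes $\theta$, and $q^d+1$ has a large prime factor $\ell'$. Zsigmondy's theorem provides such $d$ with $\ell'$ as large as we wish. Put $\sigma=s_\alpha F^d$ and $\theta'=\alpha\otimes\eta$, where $\eta\in\Gamma$ has order $\ell'$. Then $\sigma$ fixes both $\theta$ and $\theta'$. By \eqref{eqn:separation}, $\theta\theta'$ avoids all the hyperplanes of $E$.

Since $\theta_{\alpha^\vee}=1$, the parameters $(\sigma,\theta)$ and $(F^d,\theta)$ define the same rational Lusztig series, and hence the same generic representation. So $\gamma(\sigma,\theta)=\epsilon(\sigma,\theta)$ by hypothesis. Now \eqref{eqn:congruence} gives
$$\epsilon(\sigma,\theta)\equiv\gamma(\sigma,\theta\theta')=\nu(s_\alpha)\epsilon(\sigma,\theta\theta')\equiv\nu(s_\alpha)\epsilon(\sigma,\theta).$$
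As $\epsilon(\sigma,\theta)$ is a unit and $\ell'$ is odd, $\nu(s_\alpha)=1$.

(2) We argue by induction on the number of hyperplanes of $E$ that contain $\theta$. The case of no hyperplane is (1). Let $(\sigma,\theta)$ be a parameter of degree $d$, with $\theta\notin\cD$, that lies on the hyperplane of $(\lambda,\chi)\in E$. Put $\rho_n=\gamma(\sigma^n,\theta)/\epsilon(\sigma^n,\theta)$.

By \eqref{eqn:mellin}, $\gamma(\sigma^n,\theta)=\sum m_j\alpha_j^n$ with integers $m_j$ and distinct $\alpha_j\in\C^\times$. It has absolute value $1$ for all $n$. Theorem \ref{thm:torus} for the trivial torus shows that there is a single term, with $m_j=\pm1$. Together with the Hasse-Davenport relation, this gives $\rho_n=\pm\rho^n$ for some $\rho$ and a fixed sign. Choose $e\ge1$ with $\sigma^e=F^{de}$ and $\bar\sigma^e=1$. The hypothesis on the principal series gives $\rho_n=1$ whenever $e\mid n$. So the sign is $+$ and $\rho^e=1$.

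Choose $m\mid e$ such that $\lambda$ has a non-zero component in an eigenspace of $\bar\sigma$ whose eigenvalue has order $m$. By Galois conjugation, this holds for every eigenvalue of order $m$. It remains true modulo all but finitely many primes. Let $n\equiv1\pmod e$ be large. By Zsigmondy's theorem, there is a prime $\ell'$ modulo which $q^d$ has order $mn$. Then $\ell'>n$, and $q^{dn}$ has order $m$ modulo $\ell'$. Since $\sigma^n$ acts on cocharacters as $q^{dn}\bar\sigma$, there is $\theta'\in\Theta^{\sigma^n}$ of order $\ell'$ with $\theta'_\lambda\ne1$.

By \eqref{eqn:separation}, $\theta\theta'$ lies outside $\cD$, and it lies on fewer hyperplanes of $E$ than $\theta$ does. The induction hypothesis applies to $(\sigma^n,\theta\theta')$. Then \eqref{eqn:congruence} gives $\rho=\rho_n\equiv1$ modulo the ideals above $\ell'$. This holds for arbitrarily large $\ell'$, so $\rho=1$.
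\end{proof}

\section{Rankin-Selberg gamma factors}\label{sec:RS}

\subsection{The functional equation}

Let $H_1$ and $H_2$ be connected $k$-subgroups of $G$ with connected intersection $H_0$. Assume that $|H_i(k_d)|=q^{dm}|H_0(k_d)|$ for $i=1,2$ and some fixed $m$. Let $\mu_i:H_i\to\Ga$ be $k$-homomorphisms that agree on $H_0$, and let $x_1,x_2\in G(k)$. Let $e_i$ be the projection onto the vectors on which $H_i(k_d)$ acts by $\psi_d\circ\mu_i$. We call these data a \emph{Rankin-Selberg pair} if the following conditions hold.
\begin{enumerate}[(RS1)]
\item $\dim H_i=\dim U$.
\item The group $U_i=H_i\cap x_i^{-1}Ux_i$ is connected, and $\mu_i(h)=\phi(x_ihx_i^{-1})$ on it. Moreover, $B_\pi(x_ihx_i^{-1})=0$ for all generic $\pi$ and all $h\in H_i(k_d)$ outside $U_i$.
\item For almost all $\pi$, the operator $q^{dm/2}e_2$ is an isometry on $e_1\pi$.
\end{enumerate}
The first condition is Ginzburg's dimension equation \cite{Ginzburg}. The second says that the period unfolds to the Whittaker model. The view of unfolding as an isometry is due to Sakellaridis and Venkatesh \cite{SV}. The third says that the normalized intertwining operator is unitary. It is automatic when $H_1=H_2$. The zeta sums are the normalized periods of Whittaker functions,
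$$Z_i(v)=\big(|H_i(k_d)|\,|U_i(k_d)|\big)^{-1/2}\sum_{h\in H_i(k_d)}\psi_d(\mu_i(h))^{-1}\langle\pi(x_ih)v,v_\pi\rangle\qquad(v\in\pi).$$

\begin{theorem}\label{thm:RS}
For every Rankin-Selberg pair there is an integral geometric function $\gamma$ such that, for almost all $\pi$, we have $|\gamma(\pi)|=1$ and
$$q^{dm/2}Z_2(e_1v)=\gamma(\pi)Z_1(v)\qquad(v\in\pi).$$
Consequently $\gamma(\pi)=\pm c^d\omega_\pi(z)\epsilon_0(\pi,r,\psi)$ outside finitely many hyperplanes, with $c$, $z$ and $r$ as in Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
In this proof, $|H|$ means $|H(k_d)|$. By (RS2), the vector $e_i\pi(x_i^{-1})v_\pi$ has squared norm $|U_i|/|H_i|$. Let $z_i$ be the corresponding unit vector, so that $Z_i(v)=\langle v,z_i\rangle$. In particular $\dim e_i\pi\geq1$ for every generic $\pi$. The dimensions of the generic representations add up to $|G|/|U|$. Frobenius reciprocity and (RS1) therefore give
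$$\sum_{\pi\text{ generic}}(\dim e_i\pi-1)\dim\pi\le\frac{|G|}{|H_i|}-\frac{|G|}{|U|}=O\big(q^{d(\dim U+\dim T-1)}\big).$$
Outside finitely many hyperplanes, $\theta$ has trivial stabilizer in $W$. Then $\pi=\pm R_\sigma^\theta$ has dimension $(1+o(1))q^{d\dim U}$. Hence $e_i\pi=\C z_i$ for almost all $\pi$.

Put $\gamma(\pi)=q^{dm/2}\langle z_1,z_2\rangle$. The functional equation holds whenever $e_1\pi=\C z_1$. If also $e_2\pi=\C z_2$ and (RS3) holds, then $|\gamma(\pi)|=1$.

Let $X=(H_2\times H_1)/H_0$, where $H_0$ acts by $(h_2,h_1)\mapsto(h_2h^{-1},hh_1)$. By Lang's theorem, $X(k_d)$ is the quotient of the set of rational points of $H_2\times H_1$. Expanding $e_2e_1$, we find
$$\gamma(\pi)=q^{-d(m+\dim U_1+\dim U_2)/2}\sum_{(h_2,h_1)\in X(k_d)}\psi_d\big(-\mu_2(h_2)-\mu_1(h_1)\big)B_\pi(x_2h_2h_1x_1^{-1}).$$
This is of the form \eqref{eqn:exponential_sum}, and Theorem \ref{thm:main} applies.
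\end{proof}

\subsection{Odd orthogonal groups}

Let $p$ be odd, let $1\le n\le l$, and put $b=l-n$. Write a split quadratic space of dimension $2l+1$ as
$$Z\oplus A\oplus ke\oplus A^*\oplus Z^*.$$
Here $A$ and $A^*$ are dual isotropic spaces of dimension $n$. The spaces $Z$ and $Z^*$ are dual and isotropic, with dual bases $z_1,\dots,z_b$ and $z_1^*,\dots,z_b^*$. Let $Y\subset\SO_{2l+1}$ be the unipotent radical of the stabilizer of the flag $\langle z_1\rangle\subset\langle z_1,z_2\rangle\subset\dots\subset Z$, and put
$$\mu(y)=\sum_{j<b}\langle yz_{j+1},z_j^*\rangle+\langle ye,z_b^*\rangle.$$
If $b=0$, then $Y$ is trivial. The group $L=\SO(A\oplus A^*)$ normalizes $Y$ and fixes $\mu$. Let $P_1$ and $P_2$ be the stabilizers of $A$ and $A^*$ in $L$. They have the common Levi factor $\GL(A)=\GL_n$. Put $H_i=P_iY$, and embed it in $G=\SO_{2l+1}\times\GL_n$ using the projection to this Levi factor. Extend $\mu$ by zero on $P_i$. The resulting zeta sums are finite analogs of the integrals of \cite{GPSR,Soudry}, of the kind studied in \cite{LZ}.

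\begin{corollary}
For suitable $x_1$ and $x_2$, these data form a Rankin-Selberg pair. Its gamma factor for $\SO_{2l+1}\times\GL_n$ is therefore a product of Gauss sums, of the form given in Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
We have $m=\binom n2$ and $\dim H_i=(l^2-n^2)+n^2+\binom n2=\dim U$. This is (RS1).

The group $H_1$ stabilizes the maximal isotropic space $A\oplus Z$. Order a basis of this space by taking a basis of $A$ first and then $z_1,\dots,z_b$. This defines a maximal unipotent subgroup of $G$, whose intersection with $H_1$ is spanned by root subgroups. The simple ones among them are those of $\GL(A)$, embedded diagonally, and those on which $\mu$ is non-zero. So there is a non-degenerate homomorphism from this maximal unipotent subgroup to $\Ga$ that restricts to $\mu$: take opposite coefficients on the two copies of $\GL_n$. The center of $G$ is a split torus, so all non-degenerate homomorphisms are rationally conjugate. This determines a choice of $x_1$.

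It remains to check that a Bessel function of $\SO_{2l+1}$ vanishes on the Siegel parabolic subgroup outside the maximal unipotent subgroup. Suppose that it is non-zero at $t\dot w$, with $w\in S_l$. Equivariance shows that $w\alpha$ is simple whenever $\alpha$ is simple and $w\alpha>0$. Applied to the short simple root, this gives $w(l)=l$. Applied to the other simple roots in turn, it gives $w=1$. Equivariance then forces $t$ to be central, so $t=1$. This proves (RS2) for $H_1$. The argument for $H_2$ is the same, with $A^*$ in place of $A$.

For (RS3), let $\pi\boxtimes\rho$ be a generic representation of $G(k_d)$. Let $V_i$ be the unipotent radical of $P_i$, and let $e_{V_i}$ be the corresponding averaging operator. For almost all $\rho$, the representation $\Ind_{P_1}^L\rho^\vee$ is irreducible. Then only the identity double coset of $P_1$ contributes to the action of $e_{V_1}e_{V_2}e_{V_1}$ on the $\rho^\vee$-isotypic part of the $V_1$-invariants of any representation of $L(k_d)$. Since $V_2\cap P_1=1$, this action is by the scalar $q^{-dm}$. Hence $e_1e_2e_1=q^{-dm}e_1$ on $\pi\boxtimes\rho$.
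\end{proof}

\section{Langlands-Shahidi gamma factors}\label{sec:LS}

Let $G$ be split with connected center, and let $P=MV$ be a standard parabolic subgroup with opposite $\overline P=M\overline V$. Let $\widehat{\mathfrak v}$ be the representation of $\widehat M$ on the Lie algebra of the unipotent radical of the dual parabolic subgroup. Its weights are the coroots $\beta^\vee$, where $\beta$ runs over the roots of $V$. For suitable $P$, its constituents include triple tensor products, spin representations, and the exterior cubes of $\GL_6$, $\GL_7$ and $\GL_8$.

Let $w=w_Mw_0$, where $w_M$ and $w_0$ are the longest elements of the Weyl groups of $M$ and $G$. Let $\dot w$ be its Tits representative, with simple reflections represented by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a generic representation $\rho$ of $M(k_d)$, extend $B_\rho$ to $G(k_d)$ by $\mathbf B_\rho(\bar vmv)=B_\rho(m)\psi_d(\phi(v))$ on $\overline VMV$, and by zero elsewhere. Put
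$$S(\rho)=q^{-d\dim V/2}\sum_{v\in V(k_d)}\mathbf B_\rho(v\dot w).$$
This is the finite analog of Shahidi's local coefficient \cite{Shahidi}, up to inversion and normalization. For general linear groups it was computed in \cite{SZ,Zelingher}.

\begin{theorem}
Let $\rho$ be a generic representation of $M(k_d)$ with parameter $(\sigma,\theta)$. If $\theta_{\beta^\vee}\neq1$ for every root $\beta$ of $V$, then
$$S(\rho)=\epsilon_0(\rho,\widehat{\mathfrak v},\psi).$$
\end{theorem}

\begin{proof}
The function $S$ is of the form \eqref{eqn:exponential_sum} for the group $M$, and it is integral. We check the hypotheses of Theorem \ref{thm:transfer}, with $\cD$ the union of the hyperplanes $\theta_{\beta^\vee}=1$.

The group $M'=\dot w^{-1}M\dot w$ is a standard Levi subgroup, and conjugation by $\dot w$ preserves the pinnings. Put $\overline{P'}=\dot w^{-1}P\dot w$. Consider
$$A_w:\Ind_{\overline P}^G\rho\to\Ind_{\overline{P'}}^G\rho^w,\qquad A_wf(g)=q^{-d\dim V/2}\sum_{v\in V(k_d)}f(v\dot wg).$$
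Each of the two spaces has a unique Whittaker vector with value $v_\rho$ at $1$. It is supported on the open cell, and its squared norm is $q^{d\dim V}$. Evaluating at $1$ shows that $A_w$ sends the first of these vectors to $S(\rho)$ times the second.

Suppose that $\theta\notin\cD$. Since the center of $G$ is connected, the centralizer of the semisimple element dual to $\theta$ is connected, and so it lies in the dual of $M$. Hence $\Ind_{\overline P}^G\rho$ is irreducible \cite[Theorem 13.25]{DM}. The operator $A_w$ preserves the norm of a function supported on $\overline P$, because the image has the same norm as $q^{-d\dim V/2}f(1)$ on each of $q^{d\dim V}$ cosets and vanishes elsewhere. So $A_w$ is unitary, and $|S(\rho)|=1$.

Now let $\rho$ be the generic constituent of the principal series of $M(k_d)$ with an arbitrary character $\theta$. By induction in stages, $S(\rho)$ is the scalar by which $A_w$ acts on the Whittaker vector $f_\theta(\bar utu)=\theta(t)\psi_d(\phi(u))$ in the principal series of $G(k_d)$. This operator factors along a reduced expression of $w$. For a simple root $\alpha$, the identity
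$$\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\x&1\end{pmatrix}=\begin{pmatrix}1&0\\-1/x&1\end{pmatrix}\begin{pmatrix}x&0\\0&1/x\end{pmatrix}\begin{pmatrix}1&1/x\\0&1\end{pmatrix}$$
shows that the rank one operator acts by
$$q^{-d/2}\sum_{x\in k_d^\times}\theta_{\alpha^\vee}(x)\psi_d(1/x)=\epsilon_0(\{\theta_{\alpha^\vee}\},\psi_d).$$
The reduced expression thus contributes one factor $\epsilon_0(\{\theta_{\beta^\vee}\},\psi_d)$ for each positive root $\beta$ with $w^{-1}\beta<0$. These are the roots of $V$. So $S(\rho)=\epsilon_0(\rho,\widehat{\mathfrak v},\psi)$ for the whole principal series, and Theorem \ref{thm:transfer}(2) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK00} A. Braverman and D. Kazhdan. $\gamma$-functions of representations and lifting. \emph{Geom. Funct. Anal.}, Special Volume, Part I:237--278, 2000.

\bibitem{BK03} A. Braverman and D. Kazhdan. $\gamma$-sheaves on reductive groups. In \emph{Studies in memory of Issai Schur}, Progr. Math. 210. Birkh\"auser, 2003.

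\bibitem{CZ} O. Carmon and E. Zelingher. On Ginzburg-Kaplan gamma factors and Bessel-Speh functions for finite general linear groups. arXiv:2406.14262.

\bibitem{CGZ} R. Cass, M. Gu, and E. Zelingher. Kloosterman sheaves and Bessel functions for generic principal series of finite groups. arXiv:2608.24836.

\bibitem{Curtis} C. W. Curtis. On the Gelfand-Graev representations of a reductive group over a finite field. \emph{J. Algebra}, 157:517--533, 1993.

\bibitem{Deligne73} P. Deligne. Les constantes des \'equations fonctionnelles des fonctions $L$. In \emph{Modular functions of one variable II}, Lecture Notes in Math. 349. Springer, 1973.

\bibitem{Deligne80} P. Deligne. La conjecture de Weil II. \emph{Publ. Math. IH\'ES}, 52:137--252, 1980.

\bibitem{DL} P. Deligne and G. Lusztig. Representations of reductive groups over finite fields. \emph{Ann. of Math.}, 103:103--161, 1976.

\bibitem{DM} F. Digne and J. Michel. \emph{Representations of finite groups of Lie type}. Cambridge University Press, 1991.

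\bibitem{FFK} A. Forey, J. Fres\'an, and E. Kowalski. Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution. arXiv:2109.11961.

\bibitem{GL} O. Gabber and F. Loeser. Faisceaux pervers $\ell$-adiques sur un tore. \emph{Duke Math. J.}, 83:501--606, 1996.

\bibitem{GPSR} S. Gelbart, I. Piatetski-Shapiro, and S. Rallis. \emph{Explicit constructions of automorphic $L$-functions}. Lecture Notes in Math. 1254. Springer, 1987.

\bibitem{Ginzburg} D. Ginzburg. Towards a classification of global integral constructions and functorial liftings using the small representations method. \emph{Adv. Math.}, 254:157--186, 2014.

\bibitem{GZ} J. Girsch and E. Zelingher. On classical doubling method gamma factors for certain depth zero representations. arXiv:2604.24713.

\bibitem{HL} A. Hazeltine and B. Liu. A converse theorem for split $\SO_{2l}$ over finite fields. arXiv:2301.13092.

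\bibitem{Jo} Y. Jo. Finite period vectors and Gauss sums. arXiv:2307.02085.

\bibitem{Katz90} N. M. Katz. \emph{Exponential sums and differential equations}. Ann. of Math. Stud. 124. Princeton University Press, 1990.

\bibitem{Katz12} N. M. Katz. \emph{Convolution and equidistribution}. Ann. of Math. Stud. 180. Princeton University Press, 2012.

\bibitem{KP} D. Kazhdan and A. Polishchuk. Fourier transform over finite field and identities between Gauss sums. arXiv:math/0003011.

\bibitem{Kondo} T. Kondo. On Gaussian sums attached to the general linear groups over finite fields. \emph{J. Math. Soc. Japan}, 15:244--255, 1963.

\bibitem{LZ} B. Liu and Q. Zhang. Gamma factors and converse theorems for classical groups over finite fields. \emph{J. Number Theory}, 234, 2022.

\bibitem{Lusztig} G. Lusztig. Green functions and character sheaves. \emph{Ann. of Math.}, 131:355--408, 1990.

\bibitem{Macdonald} I. G. Macdonald. Zeta functions attached to finite general linear groups. \emph{Math. Ann.}, 249:1--15, 1980.

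\bibitem{RL} A. Rojas-Le\'on. Equidistribution and independence of Gauss sums. arXiv:2207.12439.

\bibitem{SV} Y. Sakellaridis and A. Venkatesh. Periods and harmonic analysis on spherical varieties. \emph{Ast\'erisque}, 396, 2017.

\bibitem{Shahidi} F. Shahidi. A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups. \emph{Ann. of Math.}, 132:273--330, 1990.

\bibitem{Shoji} T. Shoji. Character sheaves and almost characters of reductive groups II. \emph{Adv. Math.}, 111:314--354, 1995.

\bibitem{Soudry} D. Soudry. Rankin-Selberg convolutions for $\SO_{2l+1}\times\GL_n$: local theory. \emph{Mem. Amer. Math. Soc.}, 105(500), 1993.

\bibitem{SZ} D. Soudry and E. Zelingher. On gamma factors for representations of finite general linear groups. \emph{Essential Number Theory}, 2:45--82, 2023.

\bibitem{YZ} R. Ye and E. Zelingher. Epsilon factors of representations of finite general linear groups. \emph{J. Number Theory}, 221:122--142, 2021.

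\bibitem{Zelingher} E. Zelingher. On values of the Bessel function for generic representations of finite general linear groups. arXiv:2211.03678.

\end{thebibliography}
\end{document}
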